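\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The optimal sample size for random matrices]{The optimal sample size for the covariance of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal sample size in Youssef's law of large numbers for positive semi-definite $n\times n$ random matrices of arbitrary rank. Under his regularity assumption with exponent $\eta\neq1$, the bound $n/\eps^{2+2/\eta}$ is replaced by $n/\eps^2+\log(en)/\eps^{1+1/\eta}$; the case $\eta=1$ is settled as well. We then go below the dimension: if the matrix has norm at most $R$, where $3\le R\le n$, and its quadratic forms have a bounded moment of some order greater than one, the optimal sample size is $R\log n/(\eps^2\log R)$. Both results come from a matrix Rosenthal inequality in which $\log n$ is replaced by a free parameter, in front of both the variance and the largest summand. We end with an application to log-concave matrices.
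\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an $n\times n$ positive semi-definite random matrix with $\E B=I_n$, and let $B_1,\dots,B_N$ be independent copies of $B$. We want to know how large $N$ has to be for the error in operator norm
$$
\Delta_N=\Big\|\frac1N\sum_{i=1}^NB_i-I_n\Big\|
$$
to fall below a given $\eps\in(0,1)$. For $B=XX^t$ this is the problem of estimating the covariance of an isotropic random vector $X$.

If $\|B\|\le R$, Rudelson's inequality and the matrix Chernoff bound \cite{Ru,AW,Tr12} give a sample size of order $R\log(en)/\eps^2$. Removing the logarithm requires some regularity. This was done for log-concave vectors by Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, and under a tail condition on all projections of the vector by Srivastava and Vershynin \cite{SV}. Youssef \cite{Yo} carried the latter result over to matrices of any rank, by means of the following property.

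\begin{defi}
A positive semi-definite random matrix $B$ with $\E B=I_n$ has property $(MSR)$ with parameters $c,\eta>0$ if, for each nonzero orthogonal projection $P$,
\begin{equation}\label{msr}
\PP(\|PBP\|\ge t)\le c\,t^{-1-\eta}\qquad\text{whenever }t\ge c\operatorname{rank}(P).
\end{equation}
\end{defi}

The main theorem of \cite{Yo} says that, under $(MSR)$, a sample of size $C(c,\eta)\,n/\eps^{2+2/\eta}$ gives $\E\Delta_N\le\eps$.

Much of the later progress concerns rank one. For vectors whose marginals have $p>2$ moments, Tikhomirov \cite{Ti} bounded $\Delta_N$, with high probability and for $N\ge 2n$, by a multiple of
$$
\frac1N\max_i|X_i|^2+\Big(\frac nN\Big)^{1-2/p}\log^4\frac Nn+\sqrt{\frac nN}.
$$
Dimension-free versions for $p>4$ are in \cite{AZ,JMSW}. For matrices of arbitrary rank, Zhivotovskiy \cite{Zh} obtained the rate $\sqrt{n/N}$ when the quadratic forms $\langle Bx,x\rangle$ are subexponential. In another direction, intrinsic freeness and Gaussian comparison \cite{BBvH,BvH,Tr26} often remove the logarithm from the variance term of the matrix Bernstein inequality. A term $R\log n$ remains, so these bounds still require $N$ to be at least of order $R\log n$.

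Throughout, $C$ denotes a positive universal constant and $C(\cdot)$ a constant depending only on its arguments; their values may differ between occurrences. For $b\ge1$ put
$$
\tau_\eta(b)=\begin{cases} b^{-\eta/(1+\eta)}&\text{if }\eta<1,\\ \sqrt{\log(eb)/b}&\text{if }\eta=1,\\ b^{-1/2}&\text{if }\eta>1.\end{cases}
$$
Our first result is the optimal form of Youssef's theorem.

\begin{theo}\label{th-msr}
Let $B$ be an $n\times n$ positive semi-definite random matrix with $\E B=I_n$. Assume \eqref{msr} only for projections of rank one and for $P=I_n$. Then, for all $N\ge n$,
\begin{equation}\label{rate}
\E\Delta_N\le C(c,\eta)\Big[\sqrt{\frac nN}+\tau_\eta\Big(\frac N{\log(en)}\Big)\Big].
\end{equation}
Conversely, for every $\eta>0$ there is $c$ such that, for all $N\ge n\ge 1$, some matrix with property $(MSR)$ has $\E\Delta_N$ at least $1/C(\eta)$ times the bracket in \eqref{rate}.
\end{theo}

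By Jensen's inequality $\E\Delta_N$ is nonincreasing in $N$. Hence, for every $n$ and every $\eps\le\eps_0(\eta)$, the optimal sample size for this class is of order
$$
\frac n{\eps^2}+\frac{\log(en)}{\eps^{1+1/\eta}}\quad(\eta\ne1),\qquad\qquad
\frac{n+\log(en)\log(e/\eps)}{\eps^2}\quad(\eta=1).
$$
The exponent $\eta$ thus has no effect on the power of $\eps$ that multiplies $n$.

For matrices of large rank there is no reason why $n$ samples should be necessary. The second result determines how far below $n$ one can go.

\begin{theo}\label{th-bounded}
Let $1\le K\le R$, and let $B$ be an $n\times n$ positive semi-definite random matrix such that
\begin{equation}\label{KR}
\E B=I_n,\qquad \|B\|\le R\ \text{ a.s.},\qquad \E\langle Bx,x\rangle^2\le K\quad\forall x\in S^{n-1}.
\end{equation}
Let $\eps\in(0,1)$ and $\delta\in(0,1]$. If
$$
N\ge C\,\frac{kR}{\eps^2},\qquad\text{where}\quad k=1+\frac{\log(n/\delta)}{\log(eR/K)},
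$$
then $\E\Delta_N\le\eps$ and $\PP(\Delta_N>\eps)\le\delta$.

Conversely, let $n\ge2$, $3\le K\le R\le Kn$ and $\delta=1$. Then there is $B$ satisfying \eqref{KR} such that $\E\Delta_N\ge C^{-1}\sqrt{kR/N}$ for all $N\ge kR$.
\end{theo}

The choice $K=R$ is always allowed and gives back the Chernoff sample size. If $R/K\ge n^\gamma$ for some $\gamma>0$, the logarithm disappears and $C(\gamma)R/\eps^2$ samples suffice, whatever the rank of $B$.

Both theorems follow from an inequality which needs no regularity assumption. For a random matrix or variable $Z$ we write $\|Z\|_{L_q}=(\E\|Z\|^q)^{1/q}$, and for a symmetric matrix $Y$ we write $|Y|=(Y^2)^{1/2}$.

\begin{theo}\label{th-rosenthal}
Let $q\ge2$ and let $Y_1,\dots,Y_N$ be independent symmetric $n\times n$ random matrices with finite $q$-th moments. Put
$$
\sigma^2=\Big\|\sum_i\E Y_i^2\Big\|,\qquad M_q=\big\|\max_i\|Y_i\|\big\|_{L_q},\qquad
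w^2=\sup_{x\in S^{n-1}}\sum_i\E\langle|Y_i|x,x\rangle^2.
$$
Then, for every real $k\ge1$,
\begin{equation}\label{rosenthal}
\Big\|\sum_i(Y_i-\E Y_i)\Big\|_{L_q}\le C\Big(\sqrt k\,\sigma+k\,M_q+\sqrt k\,(e^qn)^{1/k}\,w\Big).
\end{equation}
\end{theo}

Since $w\le\sigma$, the value $k=q+\log n$ gives the usual matrix Rosenthal inequality \cite{CGT}. For $n=1$ one recovers the family of bounds found by Pinelis \cite{Pi}. The gain in \eqref{rosenthal} is that the dimension multiplies only $w$, which is computed from one-dimensional marginals.

We do not use the barrier method of \cite{SV,Yo}. We write a Rademacher sum as a creation operator plus its adjoint, as Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} do for Gaussian series. The problem then reduces to sums of only about $\log n$ projections, and our main task is to show that such short sums have norm $O(k)$. For this we borrow the exponential potential of Ahlswede and Winter \cite{AW}, and the interpolation argument behind the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite{SBT}. The self-bounding steps follow Rudelson \cite{Ru}.

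Section~\ref{s-examples} discusses the assumptions and contains the examples proving the two converse statements. In Section~\ref{s-main} we deduce the upper bounds of Theorems~\ref{th-msr} and~\ref{th-bounded} from Theorem~\ref{th-rosenthal}. The latter is derived in Section~\ref{s-rosenthal} from two further results (Theorems~\ref{th-signs} and~\ref{th-short}), which are proved in Sections~\ref{s-signs} and~\ref{s-short}. Section~\ref{s-logconcave} treats log-concave matrices.

\section{Regularity assumptions and examples}\label{s-examples}

\subsection{Moments of the quadratic forms}
Suppose that $\E B=I_n$ and $\E\langle Bx,x\rangle^p\le C_p$ on $S^{n-1}$ for some $p\in(1,2]$. This is property $(MWR)$ of \cite{Yo}, used there for the smallest eigenvalue. If $\|B\|\le R$, then \eqref{KR} holds with $K=\min(R,C_pR^{2-p})$, and
$$
(p-1)\log R\le\log(eR/K)+\log C_p\le\log(eC_p)\log(eR/K).
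$$
So, for $3\le R\le n$, Theorem~\ref{th-bounded} gives $\E\Delta_N\le\eps$ as soon as
$$
N\ge C\,\frac{\log(eC_p)}{p-1}\cdot\frac{R\log n}{\eps^2\log R}.
$$
The converse with $K=3$ shows that the last fraction is optimal when $C_p\ge3$ and $\eps$ is small.

Theorem~\ref{th-rosenthal} can also identify the error of an individual distribution.

\begin{prop}
Let $B$ be positive semi-definite and square integrable, with $\E B=I_n$, and put $V=\|\E(B-I_n)^2\|$. If $\E\langle Bx,x\rangle^2\le n^{-\gamma}V$ on $S^{n-1}$ for some $\gamma\in(0,1]$, then for every $N$ the quantities
$$
\|\Delta_N\|_{L_2}\qquad\text{and}\qquad\sqrt{\frac VN}+\frac1N\big\|\max_{i\le N}\|B_i-I_n\|\big\|_{L_2}
$$
agree up to a factor $C/\gamma$.
\end{prop}

\begin{proof}
Take $Y_i=B_i-I_n$, so that $\sigma^2=NV$. From $|Y_i|\preceq B_i+I_n$ and $\E\langle Bx,x\rangle^2\ge1$ we get $w^2\le4n^{-\gamma}\sigma^2$. The upper bound is \eqref{rosenthal} with $q=2$ and $k=2/\gamma$. For the lower bound, let $S=\sum_iY_i$. Then $\sigma^2=\|\E S^2\|\le\|S\|_{L_2}^2$, and $M_2\le\|\sum_i\eps_iY_i\|_{L_2}\le2\|S\|_{L_2}$ for independent random signs $\eps_i$.
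\end{proof}

\subsection{The converse in Theorem~\ref{th-msr}}
We use Khintchine's inequality $\E|\sum a_i\eps_i|\ge(\sum a_i^2/2)^{1/2}$ and the following consequence of H\"older's inequality:
\begin{equation}\label{holder}
\E\sqrt Z\ge(\E Z)^{3/2}(\E Z^2)^{-1/2}\qquad(Z\ge0).
\end{equation}
It is enough to give one example for each term of \eqref{rate}.

\smallskip
\emph{The first term.} Let $X,X_1,X_2,\dots$ be independent and uniform on $\{-1,1\}^d$. The first column of $\sum_{i\le\nu}(X_iX_i^t-I_d)$ has $d-1$ entries which are sums of $\nu$ independent signs. Comparing its Euclidean and $\ell_1$ norms gives
\begin{equation}\label{cube}
\E\Big\|\sum_{i\le\nu}(X_iX_i^t-I_d)\Big\|\ge\sqrt{(d-1)\nu/2}.
\end{equation}
If $P$ is an orthogonal projection of rank $r$ and $g$ is a standard Gaussian vector, then
$$
\E e^{|PX|^2/4}=\E e^{\langle Pg,X\rangle/\sqrt2}\le\E e^{|Pg|^2/4}=2^{r/2}.
$$
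Hence $\PP(|PX|^2\ge t)\le e^{-t/8}$ for $t\ge3r$. With $d=n\ge2$, the matrix $XX^t$ therefore has property $(MSR)$ with $c$ depending only on $\eta$, and $\E\Delta_N\ge\frac12\sqrt{n/N}$. For $n=1$ the second term of \eqref{rate} dominates the first.

\smallskip
\emph{The second term.} Let $\PP(\zeta>t)=t^{-1-\eta}$ for $t\ge1$, let $D$ be an independent diagonal matrix of independent signs, and take
$$
B=\frac{\zeta}{\E\zeta}\,(I_n+D).
$$
Since $\|B\|\le2\zeta$, property $(MSR)$ holds for any $c\ge2^{1+\eta}$. By the symmetry of $D$,
$$
N\,\E\zeta\cdot\E\Delta_N\ge\E\Big\|\sum_{i\le N}\zeta_iD_i\Big\|.
$$
Put $s=1+\lfloor\log_2n\rfloor\le N$ and $b=\lfloor N/s\rfloor$. Keep $s$ disjoint blocks of $b$ indices; discarding the other summands can only decrease the last expectation. Let $U_{aj}$ be the $j$-th diagonal entry of the sum over block $a$. The array $(U_{aj})$ has the same law as $(\eps_{aj}|U_{aj}|)$, where the $\eps_{aj}$ are new independent signs. With probability $1-(1-2^{1-s})^n\ge1/2$ there is $j$ such that $\eps_{1j}=\dots=\eps_{sj}$. The first such $j$ is independent of $(U_{aj})$, so
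$$
\E\Big\|\sum_{i\le N}\zeta_iD_i\Big\|\ge\frac s2\,\E|U_{11}|\ge\frac s{2\sqrt2}\,\E\sqrt Z,
$$
where $Z=\sum_{i\le b}\min(\zeta_i,t)^2$ and $t=b^{1/(1+\eta)}$.

We have $\E Z=b\,(1+2\int_1^tx^{-\eta}dx)$ and also $\E Z\ge bt^2\,\PP(\zeta\ge t)=t^2$. These give $\E Z\ge b^2\tau_\eta(b)^2$ in all three cases, and $\E Z^2\le(\E Z)^2+t^2\E Z\le2(\E Z)^2$. By \eqref{holder}, $\E\sqrt Z\ge b\tau_\eta(b)/\sqrt2$. Finally $sb\ge N/2$, and $b$ is within a universal factor of $N/\log(en)$. Thus $\E\Delta_N\ge\tau_\eta(N/\log(en))/C(\eta)$. \qed

\subsection{The converse in Theorem~\ref{th-bounded}}
The example is modelled on the tensor construction of \cite[Section~8]{BBvH}. Put
$$
\kappa=K/3\ge1,\qquad d=\max(2,\lfloor R/K\rfloor)\le n,\qquad j=\lfloor\log n/\log d\rfloor\ge1.
$$
Since $R/(2K)\le d\le2R/K$, we have $R/6\le\kappa d\le R$ and $\log d\le\log(eR/K)\le4\log d$. Consequently $k/3\le j\le4k$.

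Write $\R^n=(\R^d)^{\otimes j}\oplus\R^{n-d^j}$. Let $X$ be uniform on $\{-1,1\}^d$, let $J$ be uniform on $\{1,\dots,j\}$, and let $\beta$ be a Bernoulli variable of mean $1/\kappa$, all independent. Let $B_0$ act as $XX^t$ on the $J$-th tensor factor, and as the identity on the other factors and on $\R^{n-d^j}$. Take $B=\kappa\beta B_0$.

Clearly $\E B=I_n$ and $\|B\|\le\kappa d\le R$. Given $J$ and a unit vector $x$, the form $\langle B_0x,x\rangle$ is a fixed convex combination of $1$ and of variables $\langle X,y\rangle^2$ with $|y|=1$. Each of them has second moment at most $3$. Hence $\E\langle Bx,x\rangle^2\le3\kappa=K$.

Let $S_a$ be the sum of the matrices $X_iX_i^t-I_d$ over the indices with $\beta_i=1$ and $J_i=a$, and let $N_a$ be the number of these indices. On the tensor product, the eigenvalues of $\sum_i(B_i-I_n)$ are, up to a common shift, all the numbers $\kappa(\lambda_1+\dots+\lambda_j)$ with $\lambda_a$ an eigenvalue of $S_a$. As $\Tr S_a=0$,
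$$
2N\Delta_N\ge\kappa\sum_a\big(\lambda_{\max}(S_a)-\lambda_{\min}(S_a)\big)\ge\kappa\sum_a\|S_a\|.
$$
For $N\ge kR$ the binomial variable $N_a$ has mean $\nu=N/(\kappa j)\ge3/4$. Thus $\E N_a^2\le3\nu^2$, and $\E\sqrt{N_a}\ge\sqrt{\nu/3}$ by \eqref{holder}. Now \eqref{cube} gives
$$
C\,\E\Delta_N\ge\frac{\kappa j\sqrt{d\nu}}N=\sqrt{\frac{\kappa dj}N}\ge\sqrt{\frac{kR}{18N}},
$$
as claimed. \qed

\subsection{The absolute values in Theorem~\ref{th-rosenthal}}
For positive semi-definite summands, $|Y_i|=Y_i$. For general summands, \eqref{rosenthal} becomes false if the absolute values are removed from $w$. The quadratic Sachdev--Ye--Kitaev model shows this.

Let $n=2^r$ with $r\ge 2$. Let $\gamma_1,\dots,\gamma_{2r}$ be the Jordan--Wigner matrices: these are anticommuting Hermitian involutions of size $n$, the first $r$ real and the others purely imaginary. The matrices $Y_{ab}=\eps_{ab}\,\mathrm i\gamma_a\gamma_{r+b}$, $a,b\le r$, are real symmetric involutions, so $\sigma=r$ and $M_2=1$. For fixed $a$ they anticommute, so their combinations with a unit vector of coefficients have norm one. Hence $\sum_{a,b}\langle Y_{ab}x,x\rangle^2\le r$ on $S^{n-1}$. With $q=2$ and $k=2r/\log_2r$, the modified inequality would give
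$$
\E\Big\|\sum_{a,b}Y_{ab}\Big\|\le Cr^{3/2}/\sqrt{\log r}.
$$
On the other hand, if $s_1\ge\dots\ge s_r$ are the singular values of $(\eps_{ab})$, then $\sum Y_{ab}=\sum_js_j\,\mathrm i\gamma_j'\gamma_j''$ for another anticommuting family of Hermitian involutions. The involutions $\mathrm i\gamma_j'\gamma_j''$ commute, and conjugation by $\gamma_j'$ changes the sign of the $j$-th one only. So the norm equals $\sum_js_j\ge r^2/s_1$. Since $\E s_1\le C\sqrt r$, its expectation is at least $r^{3/2}/C$, a contradiction for large $r$.

\section{Proof of Theorems~\ref{th-msr} and~\ref{th-bounded}}\label{s-main}

Only the upper bounds remain. We assume Theorem~\ref{th-rosenthal} in this section.

\begin{proof}[Proof of Theorem~\ref{th-bounded}]
Take $Y_i=B_i$ and $q=2+\log(1/\delta)$. Then $\sigma^2\le NR$, $M_q\le R$ and $w^2\le NK$. By the definition of $k$,
$$
(e^qn)^{1/(2k)}\le e\,(n/\delta)^{1/(2k)}\le e\sqrt{eR/K}.
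$$
Theorem~\ref{th-rosenthal}, with $2k$ in place of $k$, therefore gives
$$
\|\Delta_N\|_{L_q}\le C\Big(\sqrt{\frac{kR}N}+\frac{kR}N\Big).
$$
This is at most $\eps/e$ under the assumption on $N$. By Markov's inequality, $\PP(\Delta_N>\eps)\le e^{-q}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-msr}]
We may assume $c\ge1$. Put
$$
b=\frac N{\log(en)}\ge1,\qquad a=b^{1/(1+\eta)},\qquad\xi_i=\|B_i\|\one_{\{\|B_i\|>cn\}}.
$$
The assumption for $P=I_n$ gives $\PP(\xi_i>t)\le ct^{-1-\eta}$ for all $t>0$. Split $B_i$ into
$$
B_i'=B_i\one_{\{\xi_i=0\}},\qquad B_i''=B_i\one_{\{0<\xi_i\le a\}},\qquad B_i'''=B_i\one_{\{\xi_i>a\}}.
$$

Let $p=1+\min(\eta,1)/2$. Integrating the tails for projections of rank one gives $\E\langle Bx,x\rangle^p\le C(c,\eta)$ on $S^{n-1}$. So the parameters of the family $(B_i')$ satisfy
$$
\sigma^2\le cnN,\qquad M_2\le cn\le c\sqrt{nN},\qquad w^2\le C(c,\eta)\,n^{2-p}N.
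$$
Theorem~\ref{th-rosenthal} with $q=2$ and $k=2/(p-1)$ yields
$$
\frac1N\,\E\Big\|\sum_i(B_i'-\E B_i')\Big\|\le C(c,\eta)\sqrt{\frac nN}.
$$

For the second part we use symmetrization and the noncommutative Khintchine inequality, both recalled in the next section:
\begin{align*}
\frac1N\,\E\Big\|\sum_i(B_i''-\E B_i'')\Big\|
&\le\frac CN\Big(\log(en)\sum_i\E\xi_i^2\one_{\{\xi_i\le a\}}\Big)^{1/2}\\
&\le\frac C{\sqrt b}\Big(1+2c\int_1^at^{-\eta}dt\Big)^{1/2}\le C(c,\eta)\,\tau_\eta(b).
\end{align*}

For the third part the triangle inequality is enough:
$$
\frac1N\,\E\Big\|\sum_i(B_i'''-\E B_i''')\Big\|\le2\,\E\xi_1\one_{\{\xi_1>a\}}\le C(c,\eta)\,a^{-\eta}\le C(c,\eta)\,\tau_\eta(b).
$$
Adding the three estimates proves \eqref{rate}.
\end{proof}

\section{Proof of Theorem~\ref{th-rosenthal}}\label{s-rosenthal}

From now on $(\eps_i)$ are independent random signs, independent of everything else, $[N]=\{1,\dots,N\}$, and
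$$
L=\lceil q+\log n\rceil.
$$
We use two standard facts \cite[Lemma~6.3 and Theorem~4.12]{LT}. The first is symmetrization: $\|\sum(Z_i-\E Z_i)\|_{L_q}\le2\|\sum\eps_iZ_i\|_{L_q}$ for independent random vectors in a Banach space. The second is the contraction principle: if $\varphi$ is $1$-Lipschitz, $\varphi(0)=0$ and $\mathcal T\subset\R^N$ is bounded, then
$$
\Big\|\sup_{t\in\mathcal T}\Big|\sum_i\eps_i\varphi(t_i)\Big|\Big\|_{L_q}\le2\,\Big\|\sup_{t\in\mathcal T}\Big|\sum_i\eps_it_i\Big|\Big\|_{L_q}.
$$

The proof rests on the next two results. The first, proved in Section~\ref{s-signs}, concerns deterministic matrices.

\begin{theo}\label{th-signs}
Let $A_1,\dots,A_N$ be positive semi-definite $n\times n$ matrices, and put
$$
s^2=\Big\|\sum_iA_i^2\Big\|,\qquad\omega^2=\sup_{x\in S^{n-1}}\sum_i\langle A_ix,x\rangle^2.
$$
\begin{enumerate}
\item[(a)] If $P_i$ are orthogonal projections with $P_iA_i=A_i$, then
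$$
\Big\|\sum_i\eps_iA_i\Big\|_{L_q}\le4s\max_{T\subset[N],\ |T|\le L}\Big\|\sum_{i\in T}P_i\Big\|^{1/2}.
$$
\item[(b)] For every $\lambda>1$,
$$
\Big\|\sum_i\eps_iA_i\Big\|_{L_q}\le6s\sqrt{\frac L{\log\lambda}}+4\lambda\sqrt L\,\omega.
$$
\end{enumerate}
\end{theo}

With $P_i=I_n$, part (a) is the noncommutative Khintchine inequality
\begin{equation}\label{nck}
\Big\|\sum_i\eps_iA_i\Big\|_{L_q}\le4\sqrt L\,s.
\end{equation}
The second result, proved in Section~\ref{s-short}, bounds the maximum in (a) for independent projections. The bound does not depend on $N$ or on the ranks.

\begin{theo}\label{th-short}
Let $\lambda>1$, and let $P_1,\dots,P_N$ be independent random orthogonal projections of $\R^n$ such that $\sum_i\E\langle P_ix,x\rangle^2\le L/\lambda^4$ for all $x\in S^{n-1}$. Then
$$
F=\max_{T\subset[N],\ |T|\le L}\Big\|\sum_{i\in T}P_i\Big\|\qquad\text{satisfies}\qquad\|F\|_{L_q}\le\frac{6L}{\log\lambda}.
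$$
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th-rosenthal}]
Fix $\lambda\ge e$ and put $\ell=L/\log\lambda\le L$. We shall prove
\begin{equation}\label{goal}
\Big\|\sum_i\eps_iY_i\Big\|_{L_q}\le C\Big(\sqrt\ell\,\sigma+(1+\ell)M_q+\lambda^4\sqrt L\,w\Big).
\end{equation}
This implies the theorem by symmetrization. Indeed, for $\lambda=\exp(1+L/(10k))$ we have $\ell\le10k$ and, since $\sqrt{L/k}\le e^{L/(2k)}$,
$$
\lambda^4\sqrt L\le e^4\sqrt k\,e^{L/k}\le e^5\sqrt k\,(e^qn)^{1/k}.
$$

Passing to the positive or to the negative parts of the $Y_i$ does not increase $\sigma$, $M_q$ or $w$. So we assume $Y_i\succeq0$. We also assume $w>0$, as otherwise all the $Y_i$ vanish.

\smallskip
\emph{Step 1: reduction to bounded summands.} Let $R=2M_q$, $\delta_i=\one_{\{\|Y_i\|>R\}}$ and $\xi_i=\delta_i\|Y_i\|$. Then $\PP(\max_i\delta_i=1)\le2^{-q}$. The event $\Omega_i=\{\delta_j=0\ \forall j\ne i\}$ is independent of $Y_i$ and has probability at least $1/2$. The events $\Omega_i\cap\{\delta_i=1\}$ are disjoint, so
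$$
\sum_i\E\delta_i\le2\cdot2^{-q},\qquad\sum_i\E\xi_i^q\le2M_q^q.
$$
By H\"older's inequality and the bound $1+h\le2^h$ for integers $h\ge0$,
$$
\Big(\sum_i\xi_i\Big)^q\le\Big(\sum_j\delta_j\Big)^{q-1}\sum_i\xi_i^q\le\sum_i\xi_i^q\prod_{j\ne i}2^{q\delta_j}.
$$
The right-hand side has expectation at most $2M_q^q\exp(2^q\sum_j\E\delta_j)\le2e^2M_q^q$. Hence the matrices $\delta_iY_i$ contribute at most $4M_q$ to \eqref{goal}. Replacing $Y_i$ by $(1-\delta_i)Y_i$, and keeping $\sigma$ and $w$ as upper bounds, we may assume $\|Y_i\|\le R$.

Now let $u=\lambda^2w/\sqrt L$, let $P_i$ be the spectral projection of $Y_i$ for the interval $(u,\infty)$, and write
$$
Y_i=G_i+A_i,\qquad G_i=P_iY_i,\qquad0\preceq A_i\preceq uI_n.
$$

\smallskip
\emph{Step 2: eigenvalues above $u$.} Since $P_i\preceq Y_i/u$, we have $\sum_i\E\langle P_ix,x\rangle^2\le w^2/u^2=L/\lambda^4$. Theorem~\ref{th-short} gives $\|F\|_{L_q}\le6\ell$. Let $a=\|\sum_iG_i^2\|_{L_q}$, which is finite.

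Conditionally on the $Y_i$, apply Theorem~\ref{th-signs}(a) to $(G_i)$ and to $(G_i^2)$, noting that $G_i^4\preceq R^2G_i^2$. After integration, the Cauchy--Schwarz inequality gives
$$
\Big\|\sum_i\eps_iG_i\Big\|_{L_q}\le4\sqrt{6\ell a},\qquad\Big\|\sum_i\eps_iG_i^2\Big\|_{L_q}\le4R\sqrt{6\ell a}.
$$
By symmetrization and the second inequality, $a\le\sigma^2+8R\sqrt{6\ell a}$, and so $\sqrt a\le\sigma+8R\sqrt{6\ell}$. The first inequality becomes
\begin{equation}\label{high}
\Big\|\sum_i\eps_iG_i\Big\|_{L_q}\le C\big(\sqrt\ell\,\sigma+\ell R\big).
\end{equation}

\smallskip
\emph{Step 3: eigenvalues at most $u$.} Let $W=\|\sum_i\eps_iA_i\|_{L_q}$, which is finite. Let $s$ and $\omega$ be the parameters of $(A_i)$ in Theorem~\ref{th-signs}; they are now random. By symmetrization and \eqref{nck} applied to $(A_i^2)$,
$$
\|s^2\|_{L_q}\le\sigma^2+8\sqrt L\,u\,\|s^2\|_{L_q}^{1/2}.
$$
Therefore $\|s\|_{L_q}\le\|s^2\|_{L_q}^{1/2}\le\sigma+8\lambda^2w$. Next, symmetrization and the contraction principle for $\varphi(t)=\min(t^2,u^2)/(2u)$ give
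$$
\|\omega\|_{L_q}^2\le\|\omega^2\|_{L_q}\le w^2+2\,\Big\|\sup_{x\in S^{n-1}}\Big|\sum_i\eps_i\langle A_ix,x\rangle^2\Big|\Big\|_{L_q}\le w^2+8uW.
$$
Applying Theorem~\ref{th-signs}(b) conditionally, we obtain
$$
W\le6\sqrt\ell\,(\sigma+8\lambda^2w)+4\lambda\sqrt L\,w+4\lambda\sqrt{8LuW}.
$$
The last term is at most $W/2+64\lambda^2Lu=W/2+64\lambda^4\sqrt L\,w$. Hence $W\le C(\sqrt\ell\,\sigma+\lambda^4\sqrt L\,w)$. Together with Step 1 and \eqref{high}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{th-signs}}\label{s-signs}

\subsection{Notation}
Write $X=\sum_i\eps_iA_i$. Let $\mathcal H$ be the space of $\R^n$-valued polynomials of degree at most $L$ in the signs:
$$
f=\sum_{|T|\le L}f_T\prod_{i\in T}\eps_i,\qquad\|f\|^2=\E|f|^2=\sum_T|f_T|^2.
$$
Define the creation operator $\mathcal C$ on $\mathcal H$ by
$$
(\mathcal Cf)_T=\sum_{i\in T}A_if_{T\setminus i}.
$$
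If $f$ has degree less than $L$, then $Xf=(\mathcal C+\mathcal C^*)f$. Apply this $L$ times, starting from each vector $e_a$ of the canonical basis, viewed as a constant polynomial:
$$
\E\Tr X^{2L}=\sum_{a=1}^n\|(\mathcal C+\mathcal C^*)^Le_a\|^2\le n\,(2\|\mathcal C\|)^{2L}.
$$
Since $q\le2L$ and $n^{1/(2L)}\le2$, it follows that
\begin{equation}\label{creation}
\|X\|_{L_q}\le4\|\mathcal C\|.
\end{equation}

We need two elementary inequalities. For orthogonal projections $Q_i$ and vectors $y_i$,
\begin{equation}\label{row}
\Big|\sum_iQ_iy_i\Big|^2\le\Big\|\sum_iQ_i\Big\|\sum_i|y_i|^2,
\end{equation}
because the block row $(Q_1\ Q_2\ \cdots)$ has squared norm $\|\sum_iQ_i\|$. Also, for $f\in\mathcal H$,
\begin{equation}\label{column}
\sum_{|T|\le L}\sum_{i\in T}|A_if_{T\setminus i}|^2\le\sum_{|S|<L}\sum_{i=1}^N|A_if_S|^2\le s^2\|f\|^2.
\end{equation}
Writing $A_i=P_iA_i$ and using \eqref{row} and then \eqref{column}, we get
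$$
\|\mathcal C\|^2\le s^2\max_{|T|\le L}\Big\|\sum_{i\in T}P_i\Big\|.
$$
By \eqref{creation}, this proves (a).

\subsection{Choosing the projections}
For (b) we cut each $A_i$ at a level which depends on the other indices of $T$. A \emph{word} is a finite sequence of distinct indices, and $\alpha i$ is the word $\alpha$ followed by a new index $i$. Starting from $H_\emptyset=0$, define recursively
$$
\rho_\alpha=\frac{\lambda^{H_\alpha}}{\Tr\lambda^{H_\alpha}},\qquad u(\alpha,i)=\lambda\Tr(\rho_\alpha A_i),\qquad H_{\alpha i}=H_\alpha+P(\alpha,i),
$$
where $P(\alpha,i)$ is the spectral projection of $A_i$ for the interval $(u(\alpha,i),\infty)$.

\begin{lem}\label{lem-potential}
If $\alpha$ has length at most $L$, then $\|H_\alpha\|\le2L/\log\lambda$.
\end{lem}

\begin{proof}
Let $P=P(\alpha,i)$. If $A_i=0$ then $P=0$. Otherwise $u(\alpha,i)>0$ and $P\preceq A_i/u(\alpha,i)$. In both cases $\Tr(\rho_\alpha P)\le1/\lambda$. By the Golden--Thompson inequality $\Tr e^{U+V}\le\Tr(e^Ue^V)$,
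$$
\Tr\lambda^{H_{\alpha i}}\le\Tr\big[\lambda^{H_\alpha}(I_n+(\lambda-1)P)\big]\le2\Tr\lambda^{H_\alpha}.
$$
So, for a word of length at most $L$, we have $\lambda^{\|H_\alpha\|}\le\Tr\lambda^{H_\alpha}\le2^Ln\le e^{2L}$.
\end{proof}

\subsection{Estimating the two parts}
Order the set $T$ uniformly at random, and let $\alpha(T,i)$ be the word formed by the elements which precede $i\in T$. In this subsection $\E$ refers to this ordering. Define an operator $\mathcal D$ on $\mathcal H$ by
$$
(\mathcal Df)_T=\E\sum_{i\in T}P(\alpha(T,i),i)\,A_if_{T\setminus i}.
$$
For each ordering, the projections in this sum add up to $H_\alpha$, where $\alpha$ lists $T$ in that order. Jensen's inequality, \eqref{row}, Lemma~\ref{lem-potential} and \eqref{column} give
\begin{equation}\label{good}
\|\mathcal D\|^2\le\frac{2L}{\log\lambda}\,s^2.
\end{equation}

For the remainder, note that $\|(I_n-P(\alpha,i))A_i\|\le u(\alpha,i)$. By the Cauchy--Schwarz and Jensen inequalities,
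\begin{equation}\label{rest}
\|(\mathcal C-\mathcal D)f\|^2\le L\sum_{|S|<L}|f_S|^2\sum_{i\notin S}\E\,u\big(\alpha(S\cup i,i),i\big)^2.
\end{equation}
The law of $\alpha(S\cup i,i)$ is the same for all $i\notin S$: one orders $S$ uniformly and keeps an initial segment whose length is uniform in $\{0,\dots,|S|\}$. The sum over $i$ can therefore be taken inside the expectation, with one and the same word $\alpha$. Since $\rho_\alpha$ is a convex combination of matrices $xx^t$ with $|x|=1$,
$$
\sum_{i\notin S}u(\alpha,i)^2\le\lambda^2\sum_{i=1}^N\big(\Tr\rho_\alpha A_i\big)^2\le\lambda^2\omega^2.
$$
Thus \eqref{rest} gives $\|\mathcal C-\mathcal D\|\le\lambda\sqrt L\,\omega$. With \eqref{creation} and \eqref{good}, this proves (b). \qed

\section{Proof of Theorem~\ref{th-short}}\label{s-short}

A union bound over the sets $T$ would depend on $N$. We compare sums of projections with their products instead, because the moments of a product can be estimated one factor at a time.

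\subsection{From sums to products}
The next lemma is a consequence of the inequalities of \cite{SBT}. We give the short interpolation proof.

\begin{lem}\label{lem-products}
Let $Q_1,\dots,Q_h$ be orthogonal projections and let $\lambda>1$. For $J\subset[h]$ let $Q_J$ be the product of the $Q_j$, $j\in J$, in increasing order of $j$, with $Q_\emptyset=I_n$. Then
$$
\lambda^{\|Q_1+\dots+Q_h\|}\le\sum_{J\subset[h]}(2\lambda)^{|J|}\|Q_J\|.
$$
\end{lem}

\begin{proof}
Denote the right-hand side by $\Gamma$. Let $x$ be a unit eigenvector of $\sum_jQ_j$ for the eigenvalue $t=\|\sum_jQ_j\|$, and put
$$
g(z)=x^t\lambda^{zQ_1}\cdots\lambda^{zQ_h}x=\sum_{J\subset[h]}(\lambda^z-1)^{|J|}\,x^tQ_Jx.
$$
This entire function is bounded on the strip $0\le\operatorname{Re}z\le1$. On $\operatorname{Re}z=0$ the factors are unitary, so $|g|\le1$. On $\operatorname{Re}z=1$ we have $|\lambda^z-1|\le2\lambda$, so $|g|\le\Gamma$. The three lines theorem gives $g(\theta)\le\Gamma^\theta$ for $\theta\in[0,1]$. Since $g(0)=1$, we conclude that $t\log\lambda=g'(0)\le\log\Gamma$.
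\end{proof}

Fix a linear order on $[N]$, and let $P_S$ be the product of the $P_i$, $i\in S$, in that order. Apply the lemma to a set $T$ which attains the maximum defining $F$. It has at most $2^L$ subsets, so H\"older's inequality gives
$$
\lambda^{4F}\le8^L\sum_{S\subset[N]}(2\lambda)^{4|S|}\|P_S\|_{\rm HS}^4,
$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. The left-hand side does not depend on the order. Averaging over all orders and taking expectations, we get
\begin{equation}\label{series}
\E\lambda^{4F}\le8^L\sum_{j=0}^N\frac{(16\lambda^4)^j}{j!}\,\pi_j,\qquad
\pi_j=\sum_{i_1,\dots,i_j\text{ distinct}}\E\|P_{i_1}\cdots P_{i_j}\|_{\rm HS}^4,
\end{equation}
with $\pi_0=\|I_n\|_{\rm HS}^4=n^2$.

\subsection{Estimating the products}
Put $v=L/\lambda^4$. For a fixed matrix $U\neq0$ we have $\|UP_i\|_{\rm HS}^2=\Tr(U^tUP_i)$, and $U^tU/\|U\|_{\rm HS}^2$ is a convex combination of matrices $xx^t$ with $|x|=1$. The assumption of the theorem therefore gives
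$$
\sum_{i=1}^N\E\|UP_i\|_{\rm HS}^4\le v\,\|U\|_{\rm HS}^4,
$$
which also holds for $U=0$. Use this conditionally on $U=P_{i_1}\cdots P_{i_{j-1}}$, summing only over $i\notin\{i_1,\dots,i_{j-1}\}$; for these indices $P_i$ is independent of $U$. We obtain $\pi_j\le v\pi_{j-1}$, hence $\pi_j\le n^2v^j$. By \eqref{series},
$$
\E\lambda^{4F}\le8^Ln^2e^{16L}\le e^{21L}.
$$
Markov's inequality gives $\PP(4F\log\lambda>21L+t)\le e^{-t}$ for $t\ge0$. An exponential variable of mean one has $L_q$ norm at most $q$, so
$$
4\log\lambda\cdot\|F\|_{L_q}\le21L+q\le22L.
$$
This proves Theorem~\ref{th-short}. \qed

\section{Isotropic log-concave matrices}\label{s-logconcave}

Following \cite{Yo}, an $n\times m$ random matrix $A$ is called isotropic log-concave if the entries of $\sqrt m\,A$ form a centered log-concave vector of $\R^{nm}$ with identity covariance. Then $B=AA^t$ has mean $I_n$. It is shown in \cite{Yo} that a sample of order $n/\eps^2$ suffices when $m\ge C\eps^{-6}\log^2(Cn/\eps)$, and the theorem of \cite{Zh} gives the same order for every $m$.

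For $m\le\sqrt n$ we gain a factor $m$. One copy of $A$ is then worth as much as $m$ independent vectors, although its columns may be dependent.

\begin{prop}
Let $A$ be an $n\times m$ isotropic log-concave matrix with $m\le\sqrt n$, and let $A_1,\dots,A_N$ be independent copies of $A$. If $\eps\in(0,1)$ and $N\ge Cn/(m\eps^2)$, then with probability at least $1-1/(e^2n)$,
$$
\Big\|\frac1N\sum_{i=1}^NA_iA_i^t-I_n\Big\|\le\eps.
$$
\end{prop}

\begin{proof}
Paouris' inequality \cite{Pa,ALLOPT} states that a centered isotropic log-concave vector $X$ of $\R^d$ satisfies $(\E|X|^t)^{1/t}\le C(\sqrt d+t)$ for all $t\ge1$. It applies to $\sqrt m\,Ay$ for $y\in S^{m-1}$, and to $\sqrt m\,A^tx$ for $x\in S^{n-1}$.

Take $Y_i=A_iA_i^t$ and $q=2+\log n$. Let $\mathcal N$ be a $\frac12$-net of $S^{m-1}$ with at most $5^m$ points, so that $\|A\|\le2\max_{y\in\mathcal N}|Ay|$. With $t=q+m+\log N$,
$$
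M_q\le4\Big(\sum_{i\le N}\sum_{y\in\mathcal N}\E|A_iy|^{2t}\Big)^{1/t}\le C\,\frac{n+t^2}m\le C\,\frac{n+\log^2N}m.
$$
The same computation with $N=1$ gives $\|B\|_{L_2}\le Cn/m$. Moreover $\E\langle Bx,x\rangle^2=\E|A^tx|^4\le C$ for unit $x$. Hence $w^2\le CN$ and
$$
\sigma^2\le N\sup_{x\in S^{n-1}}\E\big(\|B\|\langle Bx,x\rangle\big)\le CNn/m.
$$
Apply Theorem~\ref{th-rosenthal} with $k=8$. We have $(e^qn)^{1/8}\le2n^{1/4}\le2\sqrt{n/m}$ and $\log^2N\le C\sqrt N$, so
$$
\|\Delta_N\|_{L_q}\le C\Big(\sqrt{\frac n{mN}}+\frac n{mN}\Big)\le\frac\eps e.
$$
Markov's inequality finishes the proof.
\end{proof}

The order $n/(m\eps^2)$ cannot be improved. For Gaussian $A$, the matrix $\frac1N\sum_iA_iA_i^t$ is the sample covariance matrix of $mN$ independent standard Gaussian vectors, whose error is at least of order $\sqrt{n/(mN)}$.

\begin{thebibliography}{99}

\bibitem{AZ} P.~Abdalla and N.~Zhivotovskiy, \emph{Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails}, arXiv:2205.08494.

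\bibitem{ALLOPT} R.~Adamczak, R.~Lata{\l}a, A.~E. Litvak, K.~Oleszkiewicz, A.~Pajor and N.~Tomczak-Jaegermann, \emph{A short proof of Paouris' inequality}, Canad. Math. Bull. 57 (2014), 3--8.

\bibitem{ALPT} R.~Adamczak, A.~E. Litvak, A.~Pajor and N.~Tomczak-Jaegermann, \emph{Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles}, J. Amer. Math. Soc. 23 (2010), 535--561.

\bibitem{AW} R.~Ahlswede and A.~Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory 48 (2002), 569--579.

\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023), 419--487.

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

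\bibitem{BvH} T.~Brailovskaya and R.~van Handel, \emph{Universality and sharp matrix concentration inequalities}, arXiv:2201.05142.

\bibitem{CGT} R.~Y. Chen, A.~Gittens and J.~A. Tropp, \emph{The masked sample covariance estimator: an analysis using matrix concentration inequalities}, Inf. Inference 1 (2012), 2--20.

\bibitem{JMSW} M.~Jirak, S.~Minsker, Y.~Shen and M.~Wahl, \emph{Concentration and moment inequalities for sums of independent heavy-tailed random matrices}, arXiv:2407.12948.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Pa} G.~Paouris, \emph{Concentration of mass on convex bodies}, Geom. Funct. Anal. 16 (2006), 1021--1049.

\bibitem{Pi} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994), 1679--1706.

\bibitem{Ru} M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. 164 (1999), 60--72.

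\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for distributions with $2+\varepsilon$ moments}, Ann. Probab. 41 (2013), 3081--3111.

\bibitem{SBT} D.~Sutter, M.~Berta and M.~Tomamichel, \emph{Multivariate trace inequalities}, Comm. Math. Phys. 352 (2017), 37--58.

\bibitem{Ti} K.~Tikhomirov, \emph{Sample covariance matrices of heavy-tailed distributions}, Int. Math. Res. Not. (2018), no.~20, 6254--6289.

\bibitem{Tr12} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{Tr26} J.~A. Tropp, \emph{Comparison theorems for the extreme eigenvalues of a random symmetric matrix}, arXiv:2603.04365.

\bibitem{Yo} P.~Youssef, \emph{Estimating the covariance of random matrices}, Electron. J. Probab. 18 (2013); arXiv:1301.6607.

\bibitem{Zh} N.~Zhivotovskiy, \emph{Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle}, arXiv:2108.08198.

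\end{thebibliography}

\end{document}
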